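\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Single-lobe standing waves on a flower graph]{\bf The global bifurcation diagram of single-lobe standing waves on a flower graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive single-lobe standing waves with a decreasing tail for the focusing nonlinear Schr\"odinger equation on the flower graph with $N\geq 2$ equal loops and one half-line. The classification holds for every power nonlinearity and every frequency. The symmetric state has exactly one bifurcation point. For each $1\leq K\leq N-1$, the states with $K$ larger and $N-K$ smaller components form one smooth branch, which joins this point to infinite frequency. The branch has no fold if $K\geq N/2$ and exactly one fold if $K<N/2$, and we compute the Morse index at each of its points. Uniqueness of the bifurcation point was previously known for the cubic equation, and the asymmetric states had been counted only at large frequencies or numerically. The proofs rest on differential inequalities for the shooting curve of a quadratic planar system.
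\end{abstract}

\maketitle

\section{Introduction}

The {\bf\em flower graph} $\Gamma_N$ is obtained by attaching $N$ loops of length $2\pi$ and one half-line to a single vertex. We write a function on $\Gamma_N$ as $\Phi=(\phi_1,\dots,\phi_N,\phi_0)$, where $\phi_1,\dots,\phi_N$ are defined on $[-\pi,\pi]$ and $\phi_0$ on $[0,\infty)$. For $p>0$, the nonlinear Schr\"odinger (NLS) equation
\[
i\Psi_t+\Delta\Psi+(p+1)|\Psi|^{2p}\Psi=0
\]
on $\Gamma_N$ has the energy $E(\Psi)=\|\nabla\Psi\|_{L^2}^2-\|\Psi\|_{L^{2p+2}}^{2p+2}$ and the mass $Q(\Psi)=\|\Psi\|^2_{L^2}$. A positive {\bf\em standing wave} $e^{-i\omega t}\Phi$ with $\omega<0$ is given by a positive solution $\Phi\in H^2(\Gamma_N)$ of
\begin{equation}\label{stat}
-\Delta\Phi-(p+1)\Phi^{2p+1}=\omega\Phi
\end{equation}
with the Neumann--Kirchhoff conditions
\begin{equation}\label{NK}
\phi_j(\pm\pi)=\phi_0(0)\quad(1\leq j\leq N),\qquad \sum_{j=1}^N\bigl[\phi_j'(\pi)-\phi_j'(-\pi)\bigr]=\phi_0'(0).
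\end{equation}
The linearization at $\Phi$ is the self-adjoint operator
\[
\mathcal L=-\Delta-\omega-(p+1)(2p+1)\Phi^{2p}
\]
with the conditions \eqref{NK}. Its essential spectrum is $[|\omega|,\infty)$. We denote by $n(\mathcal L)$ its {\bf\em Morse index} and by $z(\mathcal L)$ the dimension of its kernel, and we call the pair $(n(\mathcal L),z(\mathcal L))$ the {\bf\em indices} of $\Phi$.

\begin{definition}\label{def}
A positive solution of \eqref{stat}--\eqref{NK} is a \emph{single-lobe state} if $\phi_0$ is decreasing and each of $\phi_1,\dots,\phi_N$ is even and monotone (possibly constant) on $[0,\pi]$. It is \emph{symmetric} if $\phi_1=\dots=\phi_N$. For $1\leq K\leq N-1$ it is \emph{$K$-split} if, after a permutation of the loops,
\[
\phi_1=\dots=\phi_K,\qquad \phi_{K+1}=\dots=\phi_N,\qquad \max\phi_1>\max\phi_N .
\]
\end{definition}

States that differ by a permutation of the loops are identified unless we say otherwise. Apart from the constant components, these are the states counted by Kairzhan, Marangell, Pelinovsky and Xiao in \cite[Theorem 3]{KMPX}. Constants have to be allowed because, along each asymmetric branch, the midpoint of the smaller components changes from a maximum to a minimum.

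The paper \cite{KMPX} treats the cubic case $p=1$ by means of period functions. It shows that the symmetric state is unique and is degenerate at exactly one frequency $\omega_*$. It constructs one $K$-split state for each vertex value below the constant solution, and states that there are exactly $N$ single-lobe states when $\omega$ is below an unspecified threshold $\omega_\infty<\omega_*$. The connection between $\omega_*$ and $\omega_\infty$ is computed numerically for $N=2$ and $N=3$, and in the second case a fold is observed on the $1$-split branch. An extension of the method to $0<p<2$ is suggested there but not carried out.

Other results on asymmetric states concern the limit $\omega\to-\infty$. States localized on one edge were constructed in \cite{AST,BMP}. For $p=1$, Kairzhan and Pelinovsky \cite{KP} proved that a state localized on $K$ loops has Morse index $K$ in this limit. For arbitrary $p>0$, Agostinho, Correia and Tavares \cite{ACT} studied a class of graphs that contains $\Gamma_N$. They proved existence and uniqueness of the symmetric state for all $\omega<0$, uniqueness of the positive solution for small $|\omega|$, and existence of states localized on any given set of loops for large $|\omega|$. See \cite{KNP} for a survey and \cite{DM} for multiplicity of positive solutions on compact star graphs.

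In this paper we obtain the whole bifurcation diagram of single-lobe states, with no restriction on $p$, $N$ or $\omega$. The first result describes the symmetric state. It is proved in Section~\ref{sec-sym}.

\begin{theorem}\label{thm-sym}
Let $p>0$ and $N\geq2$. For each $\omega<0$ there is exactly one symmetric single-lobe state, and it depends smoothly on $\omega$. There is $\omega_*\in(-\frac1{8p},0)$ such that its indices are
\[
(1,0)\ \text{ for }\omega>\omega_*,\qquad (1,N-1)\ \text{ for }\omega=\omega_*,\qquad (N,0)\ \text{ for }\omega<\omega_*.
\]
\end{theorem}

The existence and uniqueness statement is contained in \cite{ACT}, and the index count for $p=1$ is \cite[Theorem 2]{KMPX}. The second result is the main one, and it is new also for $p=1$. It is proved in Section~\ref{sec-asym}.

\begin{theorem}\label{thm-main}
Let $p>0$ and $N\geq2$. Every single-lobe state is symmetric or $K$-split for some $1\leq K\leq N-1$. For each such $K$, the $K$-split states form a single smooth curve, which starts from the symmetric state at $\omega_*$ and continues to $\omega=-\infty$.
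\begin{itemize}
\item[(a)] If $K\geq N/2$, there is no $K$-split state for $\omega\geq\omega_*$ and exactly one for $\omega<\omega_*$. Its indices are $(K,0)$.
\item[(b)] If $K<N/2$, the curve has exactly one fold. The fold is quadratic and lies at a frequency $\omega_K\in(\omega_*,0)$. The $K$-split states are as follows:
\[
\begin{array}{l|c|l}
\text{frequency}&\text{number of states}&\text{indices}\\ \hline
\omega>\omega_K&0&\\
\omega=\omega_K&1&(K,1)\\
\omega_*<\omega<\omega_K&2&(K,0)\text{ and }(K+1,0)\\
\omega\leq\omega_*&1&(K,0)
\end{array}
\]
Moreover, $\omega_K>\omega_{K+1}$ whenever $K+1<N/2$.
\end{itemize}
\end{theorem}

\begin{remark}
For every $\omega<\omega_*$ there are exactly $N$ single-lobe states, or $2^N-1$ if permutations are distinguished, and all of them are nondegenerate. At $\omega_*$ there are fewer. Hence the sharp threshold for the count in \cite[Theorem 3]{KMPX} is the bifurcation point itself. For $p=1$ and $N=2,3$, Theorem~\ref{thm-main} proves the branch structure found numerically in \cite{KMPX}.
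\end{remark}

The index count restricts the local minimizers of the energy. The following consequence is proved in Appendix~\ref{app}.

\begin{corollary}\label{cor}
Let $p>0$ and $N\geq 2$. A single-lobe state that is a local minimizer of $E$ at fixed $Q$ is either symmetric with $\omega\geq\omega_*$, or $1$-split with Morse index one. If $p\leq2$ and $\omega_*<\omega<0$, the symmetric state is a strict local minimizer up to a phase factor.
\end{corollary}

\begin{remark}
We do not study states with a non-monotone tail, or the mass along the asymmetric branches. The global monotonicity of the mass proved in \cite{KMPX} for $p=1$ should not be expected for all $p<2$, since it fails on the tadpole graph near the critical power \cite{ACT2}.
\end{remark}

The proofs do not use integral formulas for period functions. A substitution of Emden--Fowler type turns the equation on a loop into a reversible quadratic system of the kind studied by Loud \cite{Loud}. In these variables the derivatives of the shooting curve satisfy a triangular system of differential equations. Section~\ref{sec-loop} extracts from this system a lower bound for the third derivative and the sign of a Schwarzian derivative. These two inequalities determine the direction of every possible fold. The strategy of deducing exact multiplicity from the direction of turning is standard; see, for instance, \cite{KLO}.

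\section{The shooting curve on a single loop}\label{sec-loop}

\subsection{Reduction to a quadratic system}

Throughout the paper,
\[
m=p+1,\qquad q=2p+1,\qquad \rho_*=\frac1m,\qquad u_*=\rho_*^{1/(2p)},\qquad \ell_0=\frac{\pi}{2\sqrt{2p}}.
\]
We set $\omega=-\epsilon^2$, $\ell=\pi\epsilon$ and $\phi_j(x)=\epsilon^{1/p}u_j(\epsilon x)$. The loops become intervals $[-\ell,\ell]$, and each $u_j$ solves
\begin{equation}\label{ode}
u''+f(u)=0,\qquad f(u)=mu^q-u .
\end{equation}
This equation has the first integral $u'^2-u^2+u^{2m}$. Let $U(z;c)$ be the solution with $U(0)=c>0$ and $U'(0)=0$.

The function $f$ is strictly convex on $(0,\infty)$, with $f(u_*)=0$ and $f'(u_*)=2p$. So $f(u)/(u-u_*)$ is larger than $2p$ for $u>u_*$ and smaller than $2p$ for $0<u<u_*$. Sturm comparison with $\cos(\sqrt{2p}\,z)$ gives:
\begin{equation}\label{time}
U\text{ first reaches }u_*\text{ before time }\ell_0\text{ if }c>u_*,\text{ and after time }\ell_0\text{ if }c<u_*.
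\end{equation}

While $U>0$, put $y=-U'/U$, $\rho=U^{2p}$ and $\delta=\rho-\rho_*$. A dot denotes the derivative in $z$ at fixed $c$. Then
\begin{equation}\label{loud}
\dot y=y^2+m\delta,\qquad \dot\rho=-2py\rho .
\end{equation}

On the half-line, a decreasing positive solution is $u_0(z)=\operatorname{sech}^{1/p}(p(z+a))$ with $a\geq0$. Therefore a single-lobe state is given by a vertex value $\rho\in(0,1]$ and $N$ positive solutions $U(\cdot;c_j)$, monotone on $[0,\ell]$, such that $U(\ell;c_j)^{2p}=\rho$ and
\begin{equation}\label{flux}
\sum_{j=1}^N y(\ell;c_j)=\frac h2,\qquad h:=\sqrt{1-\rho}.
\end{equation}
The value $\rho=1$ does not occur. Indeed, solutions with $c\leq u_*$ stay below $1$, so $\rho=1$ would make every term of the sum positive. Hence $h>0$, and at least one term of the sum is positive.

We call a pair $(c,z)$ with $z>0$ {\bf\em admissible} if one of the following holds:
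\begin{itemize}
\item $c>u_*$, and $U>0$, $U'<0$ on $(0,z]$;
\item $c<u_*$, and $U<u_*$ on $[0,z]$;
\item $c=u_*$ and $z<\ell_0$.
\end{itemize}
The admissible pairs form an open set. On it, $y$ has the sign of $c-u_*$.

\subsection{Derivatives of the shooting curve}

Let $w=\partial_cU$ and $W=U'w-Uw'$. Then $\partial_cy=W/U^2$ and $\dot W=2pmU^qw$, so $W>0$ for small $z>0$. As long as $W>0$, the {\bf\em shooting curve} $c\mapsto(y,\rho)$ at time $z$ is locally a graph $\rho=R(y,z)$. We define
\[
r=R_y,\qquad b=-R_{yy},\qquad g=R_{yyy},
\]
and
\[
\zeta=\frac{R-\rho_*}{y},\qquad \beta=-\zeta_y,\qquad \alpha=\zeta_{yy},\qquad \nu=\zeta+\beta y .
\]
The function $\zeta$ is smooth across $y=0$, because $R(0,z)=\rho_*$. The definitions give
\begin{equation}\label{rel}
r=\zeta-\beta y,\qquad b=2\beta-\alpha y,\qquad \nu_y=-\alpha y,\qquad \nu y=\delta+\beta y^2=2\delta-ry,
\end{equation}
and
\begin{equation}\label{rW}
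r=\frac{2pU^qw}{W}=\frac{\dot W}{mW}.
\end{equation}

For any function $X(y,z)$, system \eqref{loud} yields the rule
\[
(X_y)^{\textstyle\cdot}=(\dot X)_y-(2y+mr)X_y .
\]
Applying it repeatedly to $R$, we obtain
\begin{align}
\dot r&=-2p\rho-2myr-mr^2,\label{r}\\
\dot b&=2qr-\bigl[3mr+(2m+2)y\bigr]b,\label{b}\\
\dot g&=3mb(2-b)-\bigl[4mr+(2m+4)y\bigr]g.\label{g}
\end{align}
Applying it to $\zeta$, we obtain
\begin{align}
\dot\zeta&=-\frac{2p}m-qy\zeta-m\zeta^2,\label{zeta}\\
\dot\beta&=q\zeta-\bigl[3m\zeta+y(q+2-m\beta)\bigr]\beta,\label{beta}\\
\dot\alpha&=4m\beta(1-\beta)-\bigl[4m\zeta+y(q+4-3m\beta)\bigr]\alpha.\label{alpha}
\end{align}
Equations \eqref{loud}, \eqref{zeta} and \eqref{beta} also give
\begin{equation}\label{nu}
\dot\nu=-\frac{2p}m-m\nu^2-2my^2\beta(1-\beta).
\end{equation}

We need the behaviour of these quantities as $z\to0$. The functions $y/z$ and $\rho$ are smooth and even in $z$, with values $mc^{2p}-1$ and $c^{2p}$ at $z=0$. Hence, locally, $R(y,z)=\tilde R(y/z,z)$, where $\tilde R$ is smooth, even in its second argument, and $\tilde R(t,0)=(1+t)/m$. It follows that, for fixed $c$, the quantities $zr$, $z\zeta$, $b$, $\beta$, $zg$, $z\alpha$ and $z^2\alpha_y$ are smooth even functions of $z$, and that $zr$ and $z\zeta$ tend to $1/m$. Put
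\[
\beta_0=\frac q{3m}\in\Bigl(\frac13,\frac23\Bigr),\qquad b_0=2\beta_0,\qquad \gamma=\frac{1-\beta_0}{\beta_0}=\frac{p+2}{q}\in\Bigl(\frac12,2\Bigr).
\]
Comparing the leading terms in \eqref{b}, \eqref{g}, \eqref{beta} and \eqref{alpha}, we find
\begin{equation}\label{init}
\begin{aligned}
b&=b_0+O(z^2),&\qquad g&=\tfrac35mb_0(2-b_0)z+O(z^3),\\
\beta&=\beta_0+O(z^2),&\qquad \alpha&=\tfrac45m\beta_0(1-\beta_0)z+O(z^3).
\end{aligned}
\end{equation}

We use the following elementary fact several times.

\smallskip
\noindent{\bf (P)} Suppose $\dot X=aX+k$, where $a=-\kappa/z+O(1)$ and $z^\kappa X\to0$ as $z\to0$. Then $X(z)$ is the integral of the source $k$ over $(0,z)$ against a positive weight. In particular, $X(z)>0$ if $k>0$ on $(0,z)$. If $k$ is first positive and then negative, then $X$ vanishes at most once, at a time when $k<0$, and is negative afterwards.
\smallskip

In the next lemma, ``earlier'' and ``later'' refer to the time $z$ at fixed $c$.

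\begin{lemma}\label{basic}
At every admissible pair we have $W>0$, and the following statements hold.
\begin{itemize}
\item[(a)] The differences $b-b_0$ and $\beta-\beta_0$ have the sign of $-y$. They vanish if $y=0$.
\item[(b)] If $y\leq0$, then $r>0$. If $y>0$, then $r$ vanishes at most once and is negative at later times, and $r\geq0$ implies that $\delta$, $b$ and $\beta$ are positive.
\item[(c)] If $y\geq0$ and $b>0$, then $b>0$ at all earlier times, and $g>0$.
\item[(d)] If $0<\beta<1$, then the same holds at all earlier times, and $\alpha>0$. If $\beta\notin(0,1)$, then $\nu<0$.
\item[(e)] If $z\geq\ell_0$, then $\nu<0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first work on the initial interval on which $W>0$. By \eqref{b} and \eqref{beta}, the differences $b-b_0$ and $\beta-\beta_0$ satisfy equations as in (P), with sources $-(2m+2)b_0y$ and $-\beta_0(q+2-m\beta_0)y$. This gives (a). By \eqref{rel} and (a), we have $r\geq\zeta-\beta_0y$. Thus $r$ is bounded below at finite times, and \eqref{rW} shows that $W$ cannot reach zero at an admissible pair.

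(b) If $y<0$, then $\zeta>0$ and so $r>0$. If $y=0$, then $mr=\sqrt{2p}\cot(\sqrt{2p}\,z)>0$. Let $y>0$. By \eqref{r} and \eqref{zeta}, each of $r$ and $\zeta$ has a negative derivative at its zeros, so each vanishes at most once. By (P), $b>0$ while $r\geq0$, and $\beta>0$ while $\zeta\geq0$. At a zero of $\zeta$ we have $r=-\beta y<0$. Hence $r\geq0$ implies $\zeta>0$, and (b) follows.

(c) By (P) and (b), once $b$ vanishes it stays negative. So $0<b\leq b_0<2$ at all earlier times, and (P) applied to \eqref{g} gives $g>0$.

(d) If $y>0$, then $\beta<1$. By (P), the inequality $\beta\leq0$ persists at later times and implies $\zeta<0$, hence $\nu<0$. If $y<0$, then $\beta>0$, and \eqref{beta} can be written as
\[
(1-\beta)^{\textstyle\cdot}=(p+2)(\zeta+y)-\bigl[3m\zeta+y(1+m-m\beta)\bigr](1-\beta).
\]
By \eqref{loud} and \eqref{zeta}, the derivative of $\zeta+y$ equals $-2p/m$ at its zeros. By (P), the inequality $\beta\geq1$ persists and implies $\zeta+y<0$, hence $\nu\leq\zeta+y<0$. If $y=0$, then $\beta=\beta_0$. The positivity of $\alpha$ follows from (P) and \eqref{alpha}.

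(e) Here $y\neq0$, and by (d) we may assume $0<\beta<1$ on $(0,z]$. The angle $\theta=\operatorname{arccot}(m\nu/\sqrt{2p})\in(0,\pi)$ tends to $0$ as $z\to0$. By \eqref{nu} it satisfies $\dot\theta>\sqrt{2p}$. Hence $\theta>\pi/2$ for $z\geq\ell_0$.
\end{proof}

\subsection{Two higher-order inequalities}

The first inequality says that $\zeta$, as a function of $y$, has a negative Schwarzian derivative.

\begin{lemma}\label{schwarz}
If $0<\beta<1$ and $b>0$ at an admissible pair, then $(\beta^{-1/2})_{yy}>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, we have $0<\beta<1$, $b>0$ and $\alpha>0$ at all earlier times.

We first show that $\vartheta:=\zeta\alpha/\beta^2$ stays below $2$. By \eqref{init}, $\vartheta\to\frac45\gamma<2$ as $z\to0$. Suppose that $\vartheta=2$ at some first time. At that time $\zeta>0$, and \eqref{rel} gives $b=2\beta r/\zeta$, so $r>0$. Equations \eqref{zeta}--\eqref{alpha} then give
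\[
\dot\vartheta=-\frac{4p}{m\zeta}-\frac{4p\zeta}{\beta}-2mr<0,
\]
which is impossible.

Now put $\Sigma=\beta\alpha_y+\frac32\alpha^2=2\beta^{5/2}(\beta^{-1/2})_{yy}$. Differentiation of \eqref{alpha} gives
\[
(\alpha_y)^{\textstyle\cdot}=(15m\beta-6p-9)\alpha-3my\alpha^2-\bigl[5m\zeta+y(2p+7-4m\beta)\bigr]\alpha_y .
\]
Combining this with \eqref{beta} and \eqref{alpha}, we obtain
\[
\dot\Sigma=\Bigl[\frac{q\zeta}{\beta}-8m\zeta-y(4p+10-5m\beta)\Bigr]\Sigma+\frac32\alpha\beta\bigl[mb+q(2-\vartheta)\bigr].
\]
The source is positive. As $z\to0$, the coefficient of $\Sigma$ is $-5/z+O(1)$ and $\Sigma=O(z^{-2})$. Hence $\Sigma>0$ by (P).
\end{proof}

The second inequality is a lower bound for $g$ on the descending part of the curve. Put
\begin{equation}\label{C}
C=\frac1\gamma\sqrt{\frac{10p}{m}} .
\end{equation}

\begin{lemma}\label{third}
If $b>0$ and $r\leq0$ at an admissible pair, then $3b^2/g<C\sqrt\rho$.
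\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, we have $y>0$, $0<b<b_0$ and $g>0$ up to the given time. By \eqref{b} and \eqref{g}, the function $V=3b^2/g$ satisfies
\[
\dot V=-2m(r+y)V+mV^2+\frac{2V}{b}(2qr-mV).
\]
When $mV\geq2qr$, replacing $b$ by $b_0$ does not decrease the last term, and so
\begin{equation}\label{V}
\dot V\leq-2myV+4mrV-m\gamma V^2 .
\end{equation}
Let $B=C\sqrt\rho$, so that $\dot B=-pyB$, and let
\[
X=V-\frac5\gamma\max(r,0)-B .
\]
We claim that $X<0$ throughout. By \eqref{init}, both $V$ and $5r/\gamma$ equal $5/(m\gamma z)+O(z)$, so $X<0$ for small $z$.

Suppose that $X$ has a first zero. Since $5m/\gamma>2q$, inequality \eqref{V} holds there. If $r\geq0$ at this time, then $r>0$ at earlier times. We substitute $V=5r/\gamma+B$ and use \eqref{r} and \eqref{C}. The derivative of $X$ from the left is then at most
\[
-(p+2)yB-6mrB-m\gamma B^2+\frac{10p\rho}{\gamma}=-(p+2)yB-6mrB<0 .
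\]
If $r<0$ at this time, then $V=B$ and $\dot X\leq-(p+2)yB+4mrB-m\gamma B^2<0$. Both cases are impossible at a first zero.
\end{proof}

\subsection{Solutions with a given vertex value}

We now fix $z=\ell$ and write $R(y)=R(y,\ell)$. By a {\bf\em loop solution} we mean a solution $U(\cdot;c)$ that is positive and monotone on $[0,\ell]$. Its values $y$ and $\rho$ are taken at $z=\ell$.

\begin{lemma}\label{two}
{\rm(a)} Let $\ell<\ell_0$. Every loop solution is admissible, and $y$ increases with $c$. The shooting curve is the graph of a smooth positive function $R$ on $(-\tanh\ell,\infty)$, which tends to $0$ at both ends. This function has exactly one critical point $\hat y$. It is a nondegenerate maximum, $\hat y>0$, and $\hat\rho=R(\hat y)$ satisfies
\begin{equation}\label{apex}
0<\hat\rho-\rho_*<\beta_0\hat y^2 .
\end{equation}
Moreover, $\hat y\to\infty$ as $\ell\to0$. Each $\rho\in(0,\hat\rho)$ is attained by exactly two loop solutions, with values $y_2(\rho)<\hat y<y_1(\rho)$.

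{\rm(b)} Let $\ell\geq\ell_0$. Every strictly decreasing loop solution has $\rho<\rho_*$. Each $\rho\in(0,\rho_*)$ is attained by exactly one increasing loop solution, with value $y_2(\rho)<0$, and by at most one decreasing loop solution, with value $y_1(\rho)\geq0$. If we put $y_1(\rho)=0$ when there is no decreasing solution, then $y_1$ is continuous on $(0,\rho_*)$.
\end{lemma}

\begin{proof}
For $c\leq1$ the solution $U$ has no zero. For $c>1$ its first zero is
\[
\int_0^1\bigl[c^{2p}(1-t^{2m})-(1-t^2)\bigr]^{-1/2}dt,
\]
which decreases from $\infty$ to $0$ as $c$ increases. Hence $U>0$ on $[0,\ell]$ exactly when $c$ lies in a bounded interval $(0,c_\ell)$.

(a) By \eqref{time}, a solution needs more than time $\ell_0$ to pass between a positive minimum and the level $u_*$. So every pair $(c,\ell)$ with $0<c<c_\ell$ is admissible, and $\partial_cy>0$ by Lemma~\ref{basic}. The point $(y,\rho)$ tends to $(-\tanh\ell,0)$ as $c\to0$ and to $(\infty,0)$ as $c\to c_\ell$.

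By Lemma~\ref{basic}(b), at every critical point of $R$ we have $y>0$ and $b>0$, so there is only one. At this point $\delta=\beta y^2$ with $0<\beta<\beta_0$, which is \eqref{apex}. Since $U(\ell;c)\to c$ as $\ell\to0$ for every $c$, we have $\hat\rho\to\infty$, and \eqref{apex} gives $\hat y\to\infty$.

(b) The first statement follows from \eqref{time}. Fix $P=\rho^{1/(2p)}<u_*$, and let $\bar P>u_*$ be the maximum of the periodic solution with minimum $P$. Let $T(c)$ be the first time at which $U(\cdot;c)=P$. It is defined for $c\in(0,P)$ and for $c\geq\bar P$, and it is jointly continuous in $(c,P)$.

For $c\neq\bar P$ we have $T'(c)=-w/U'$. By \eqref{rW} and Lemma~\ref{basic}(b), $w$ and $U'$ are both positive if $c<P$, and both negative if $c>\bar P$. Hence $T$ decreases strictly from $\infty$ to $0$ on $(0,P)$, and from $T(\bar P)$ to $0$ on $[\bar P,\infty)$. This gives the number of solutions. Finally, $c_1=\min\{c\geq\bar P:T(c)\leq\ell\}$ depends continuously on $P$, and $y_1=-U'(T(c_1);c_1)/P$.
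\end{proof}

We attach the subscripts $1$ and $2$ to quantities evaluated at $y_1$ and $y_2$. Whenever $y_1>0$, both solutions are admissible and $r_1<0<r_2$. We write
\[
s_1=-r_1>0,\qquad s_2=r_2>0 .
\]
By the implicit function theorem, $y_1$ and $y_2$ are then smooth functions of $(\rho,\ell)$, also across $\ell=\ell_0$. They satisfy
\begin{equation}\label{dy}
\partial_\rho y=\frac1r,\qquad \partial_\rho^2y=\frac b{r^3},\qquad \partial_\ell y=y^2+m\delta+\frac{2p\rho y}{r}=\frac{f(c)}{Uw}.
\end{equation}
The last equality follows from the constant Wronskian $U'w'+f(U)w=f(c)$ and from
\begin{equation}\label{logw}
\frac{w'}{w}=-y-\frac{2p\rho}{r},
\end{equation}
which is a restatement of \eqref{rW}.

Every single-lobe state has a loop with $y>0$. So Lemma~\ref{two} shows that all its loop solutions are admissible, and that it is symmetric or $K$-split. By \eqref{flux}, the $K$-split states correspond bijectively to the zeros of
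\begin{equation}\label{F}
F_K(\rho,\ell)=Ky_1+(N-K)y_2-\frac h2 .
\end{equation}
Here $0<\rho<\min(1,\hat\rho)$ if $\ell<\ell_0$, and $0<\rho<\rho_*$ if $\ell\geq\ell_0$. For $\ell\geq\ell_0$, the symmetric states correspond to the zeros of $F_N$. By \eqref{dy},
\begin{equation}\label{dF}
\partial_\rho F_K=-\frac K{s_1}+\frac{N-K}{s_2}+\frac1{4h},\qquad
\partial_\rho^2F_K=-\frac{Kb_1}{s_1^3}+\frac{(N-K)b_2}{s_2^3}+\frac1{8h^3}.
\end{equation}

\begin{lemma}\label{compact}
On each loop of a single-lobe state, $-1<y<N$ at the vertex. Every sequence of single-lobe states along which $\ell$ converges in $(0,\infty)$ has a subsequence converging to a single-lobe state.
\end{lemma}

\begin{proof}
An increasing loop solution has a negative first integral, so $y^2<1-\rho$ on it. This gives $y>-1$, and then \eqref{flux} gives $y<N$. Thus the data $(u_j(\ell),u_j'(\ell))$ are bounded, and we may pass to a convergent subsequence. If $\rho\to0$, then all $u_j$ tend to zero uniformly by continuous dependence on the data. This is impossible, because $u_j(0)>u_*$ on at least one loop. So the limit is positive. Monotonicity and \eqref{flux} pass to the limit.
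\end{proof}

\section{Bifurcation from the symmetric state}\label{sec-sym}

We first express the indices of an arbitrary single-lobe state through the slopes of the shooting curve. We then show that the zeros of $F_K$ are simple for $\ell\geq\ell_0$, and prove Theorem~\ref{thm-sym}.

\subsection{The indices of $\mathcal L$}

The proof of the next lemma compares $\mathcal L$ with the operator that has a Dirichlet condition at the vertex. The same comparison is used in \cite{KP} for large $|\omega|$.

\begin{lemma}\label{index}
For a single-lobe state, let $r^{(j)}$ be the value of $r$ at $(c_j,\ell)$. Suppose that all $r^{(j)}$ are nonzero and that exactly $k$ of them are negative, and put
\[
D=\sum_{j=1}^N\frac1{r^{(j)}}+\frac1{4h}.
\]
Then the indices are $(k,0)$ if $D<0$, $(k,1)$ if $D=0$, and $(k+1,0)$ if $D>0$. If all $r^{(j)}$ vanish, the indices are $(1,N-1)$.
\end{lemma}

\begin{proof}
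After scaling, the quadratic form of $\mathcal L$ is $\mathfrak q(v)=\int(v'^2-f'(u)v^2)$, defined on continuous $H^1$ functions on the graph. It splits into two parts. The first consists of the functions that are odd on each loop and vanish on the half-line. The second, which we call $\mathcal X$, consists of the functions that are even on each loop.

On each loop, the linearized equation has an odd solution without zeros in $(0,\ell]$. This solution is $u_j'$ if $u_j$ is not constant. If $u_j$ is constant, then $\ell<\ell_0$ and the solution is $\sin(\sqrt{2p}\,z)$. Hence $\mathfrak q$ is positive definite on the first part.

Let $\mathcal X_0\subset\mathcal X$ be the hyperplane of functions that vanish at the vertex. On $\mathcal X_0$ the edges decouple. The half-line contributes a positive definite form, since the solution $u_0'$ has no zeros on $[0,\infty)$. On a loop, the even solution $w$ has the sign of $r$. By Lemma~\ref{basic}(b) and Sturm's theorem, the loop contributes one negative direction if $r^{(j)}<0$ and none otherwise. It contributes a kernel exactly when $r^{(j)}=0$.

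Suppose that all $r^{(j)}\neq0$. Then $\mathfrak q$ is nondegenerate on $\mathcal X_0$ and has index $k$ there. The $\mathfrak q$-orthogonal complement of $\mathcal X_0$ in $\mathcal X$ is spanned by the function $v$ with $v_j=w_j/w_j(\ell)$ and $v_0=u_0'/u_0'(0)$. We have $-u_0''(0)/u_0'(0)=(1-m\rho)/h=h-p\rho/h$. Using \eqref{logw} and \eqref{flux}, we obtain
\[
\mathfrak q(v)=2\sum_{j=1}^N\frac{w_j'(\ell)}{w_j(\ell)}-\frac{u_0''(0)}{u_0'(0)}=-4p\rho D .
\]
This proves the first statement.

Suppose that all $r^{(j)}=0$. Then the state is symmetric and $\mathfrak q\geq0$ on $\mathcal X_0$. Since $\mathfrak q(u)=-2pm\int u^{2m}<0$, the Morse index is $1$. An element of the kernel equals $a_jw$ on the $j$-th loop. It therefore vanishes at the vertex, and hence on the half-line. The derivative condition at the vertex reduces to $\sum a_j=0$, so the kernel has dimension $N-1$.
\end{proof}

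\subsection{A criterion for simple zeros}

\begin{lemma}\label{long}
Let $1\leq K\leq N$ and $F_K(\rho,\ell)=0$. If $\rho<\rho_*$, $\nu_1<0$ and $\nu_2\leq0$, then $\partial_\rho F_K<0$. In particular, for $\ell\geq\ell_0$ the function $F_K(\cdot,\ell)$ has at most one zero, and $\partial_\rho F_K<0$ at this zero.
\end{lemma}

\begin{proof}
Since $\rho<\rho_*$, we have $y_2<0$, and then $F_K=0$ gives $y_1>0$. Put $L_i=-r_iy_i$, so that $L_1>0$. From \eqref{F} and \eqref{dF},
\[
F_K+L_1\,\partial_\rho F_K=\frac{N-K}{s_2}(L_1-L_2)+\frac{L_1-2h^2}{4h}.
\]
By \eqref{rel}, $L_i=\nu_iy_i+2|\delta|$. Hence $L_1<2|\delta|\leq L_2$. Also $|\delta|=\rho_*-\rho<h^2$. So the right-hand side is negative, and $\partial_\rho F_K<0$.

For $\ell\geq\ell_0$, the hypotheses hold at every zero by Lemma~\ref{basic}(e). A continuous function on an interval that has a negative derivative at each of its zeros has at most one zero.
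\end{proof}

\subsection{Proof of Theorem \ref{thm-sym}}

For $\ell<\ell_0$, the symmetric states correspond to the positive roots of
\[
H(y)=4N^2y^2+R(y)-1 .
\]
We have $H(0)<0$, and $H''=8N^2-b\geq 8N^2-b_0>0$ for $y\geq0$. So there is exactly one positive root $y_s$, and $H'(y_s)>0$. If $r(y_s)\neq0$, then $h=2Ny_s$ gives
\[
D=\frac N{r(y_s)}+\frac1{4h}=\frac{H'(y_s)}{4h\,r(y_s)} .
\]
Thus $D$ has the sign of $r(y_s)$.

For $\ell\geq\ell_0$, Lemma~\ref{long} shows that there is at most one symmetric state. It has $r<0$ and $D=\partial_\rho F_N<0$.

In both cases the implicit function theorem continues the state smoothly in $\ell$. The set of $\ell$ for which a symmetric state exists is therefore open, and it is closed in $(0,\infty)$ by Lemma~\ref{compact}. So the state exists for all $\ell>0$. By Lemma~\ref{index}, its indices are $(1,0)$, $(1,N-1)$ or $(N,0)$ according to whether $r$ is positive, zero or negative.

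It remains to follow the sign of $r$. For $\ell<\ell_0$ this is the sign of $\hat y-y_s$, and hence the sign of
\[
\hat H(\ell):=4N^2\hat y^2+\hat\rho-1 .
\]
It is positive for small $\ell$ by Lemma~\ref{two}. It is negative for $\ell$ close to $\ell_0$, because $r<0$ at $\ell_0$. Let $\hat b=b(\hat y)\in(0,b_0)$. Differentiating the identities $\hat\rho=R(\hat y,\ell)$ and $r(\hat y,\ell)=0$, and using \eqref{loud} and \eqref{r}, we get
\[
\frac{d\hat\rho}{d\ell}=-2p\hat y\hat\rho<0,\qquad
\frac{d\hat y}{d\ell}=\hat y^2+m\hat\rho-1-\frac{2p\hat\rho}{\hat b}<\hat y^2+\hat\rho-1<\hat H .
\]
Hence $\hat H'<0$ at every zero of $\hat H$. So $\hat H$ has exactly one zero $\ell_*\in(0,\ell_0)$, and
\begin{equation}\label{transv}
\hat H'(\ell_*)<0 .
\end{equation}
Theorem~\ref{thm-sym} follows with $\omega_*=-(\ell_*/\pi)^2>-1/(8p)$. \qed

\section{Global branches of asymmetric states}\label{sec-asym}

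By Lemma~\ref{long}, degenerate zeros of $F_K$ can occur only for $\ell<\ell_0$. In this range we compare the two sides of the maximum of $R$. The comparison excludes degenerate zeros for $K\geq N/2$, and shows that all folds turn in the same direction for $K<N/2$.

\subsection{The two sides of the maximum}

Fix $\ell<\ell_0$ and $\rho\in(0,\hat\rho)$. Put
\[
G=\hat\rho-\rho,\qquad \Lambda=C\sqrt{\hat\rho}.
\]
By Lemma~\ref{basic}(c), on $y\geq0$ the function $b$ decreases wherever it is positive. So it is positive on an interval that contains $[0,\hat y]$, and nonpositive to the right of this interval. Together with Lemma~\ref{basic}(a), this shows that $b\geq\hat b$ for $y\leq\hat y$ and $b\leq\hat b$ for $y\geq\hat y$. Here $0<\hat b<4/3$. Since $d(r^2)/d\rho=-2b$ along the curve, we have
\begin{equation}\label{sint}
s_i^2=2\int_\rho^{\hat\rho}b(y_i(\rho'))\,d\rho',\qquad\text{and hence}\qquad s_1\leq\sqrt{2\hat bG}\leq s_2 .
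\end{equation}
Lemma~\ref{third} gives a quantitative improvement on the right of the maximum.

\begin{lemma}\label{right}
We have $s_1(1+s_1/\Lambda)\leq\sqrt{2\hat bG}$. If $b_1>0$, then also
\[
\frac{2Gb_1}{s_1^2}\leq\frac{\Lambda}{\Lambda+s_1}.
\]
\end{lemma}

\begin{proof}
On the part of the curve to the right of $\hat y$ where $b>0$, the quantity $s=-r$ increases from $0$. We use it as the independent variable. By Lemma~\ref{third},
\[
\frac{dG}{ds}=\frac sb,\qquad \frac{db}{ds}=-\frac gb\leq-\frac{3b}{\Lambda}.
\]
Hence $b\leq\hat be^{-3s/\Lambda}$, and
\[
2\hat bG\geq\int_0^s2te^{3t/\Lambda}dt\geq s^2\Bigl(1+\frac s\Lambda\Bigr)^2 .
\]
Further to the right, $G$ increases and $s$ does not. This proves the first inequality.

For the second, the function $X=2Gb$ satisfies $X(0)=0$ and $X'\leq2s-3X/\Lambda$. The function $\bar X=\Lambda s^2/(\Lambda+s)$ satisfies $\bar X(0)=0$ and
\[
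\bar X'-2s+\frac{3\bar X}{\Lambda}=\frac{s^3}{(\Lambda+s)^2}\geq0 .
\]
Therefore $X\leq\bar X$.
\end{proof}

On the left of the maximum, $b$ need not be monotone. Lemma~\ref{schwarz} provides the following substitute.

\begin{lemma}\label{left}
Suppose that $b_1>0$. Then either $2Gb_2\geq s_2^2$, or else $\rho<\rho_*$, $\nu_1<0$ and $\nu_2\leq0$.
\end{lemma}

\begin{proof}
If $y_2\geq0$, then $b$ decreases on $[y_2,\hat y]$, and \eqref{sint} gives $s_2^2\leq2Gb_2$. From now on let $y_2<0$, so that $\rho<\rho_*$.

\emph{Case 1: $\nu_2>0$.} By Lemma~\ref{basic}, we have $\beta_0<\beta_2<1$, and $\beta_y=-\alpha<0$ wherever $0<\beta<1$. Hence $\beta_0\leq\beta<1$ and $\alpha>0$ on $[y_2,0]$. By \eqref{rel}, $b_2\geq2\beta_2$, and $\nu$ increases on $[y_2,0]$. So $0<\nu_2\leq\nu(0)=r(0)$. Formula \eqref{sint} at the level $\rho_*$ gives
\[
r(0)^2\leq2b_0(\hat\rho-\rho_*)\leq4\beta_2(\hat\rho-\rho_*).
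\]
Since $r^2=\nu^2-4\beta\delta$, we conclude that
\[
s_2^2=\nu_2^2+4\beta_2(\rho_*-\rho)\leq4\beta_2G\leq2Gb_2 .
\]

\emph{Case 2: $\nu_2\leq0$.} We must show that $\nu_1<0$. Let $y_-\in[y_2,0)$ be the smallest number such that $\beta<1$ on $(y_-,0]$. Then $\nu(y_-)\leq0$. This is the assumption if $y_-=y_2$. Otherwise $\beta(y_-)=1$, and it follows from Lemma~\ref{basic}(d). Let $y_+\in(\hat y,y_1]$ be the point with $R(y_+)=R(y_-)$, and put $d=\rho_*-R(y_\pm)>0$.

Since $b_1>0$, we have $b>0$ on $[0,y_1]$. Taylor's formula gives $\beta(y)=\int_0^1tb(ty)\,dt$, so $\beta>0$ there as well. Thus $b>0$ and $0<\beta<1$ on $(y_-,y_1]$. By Lemmas~\ref{basic}(d) and \ref{schwarz}, on this interval $\alpha>0$ and $\beta^{-1/2}$ is strictly convex.

Bounding $\beta^{-1/2}$ from above by its chord on $[y_-,y_+]$, we obtain
\[
\sqrt{\beta(y_-)\beta(y_+)}<\frac1{y_+-y_-}\int_{y_-}^{y_+}\beta\,dy=\frac{\zeta(y_-)-\zeta(y_+)}{y_+-y_-}=\frac{d}{|y_-|\,y_+}.
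\]
In other words, $\beta(y_-)y_-^2\cdot\beta(y_+)y_+^2<d^2$. By \eqref{rel}, $\nu y=\beta y^2-d$ at both points. So $\nu(y_-)\leq0$ gives $\beta(y_-)y_-^2\geq d$. Therefore $\beta(y_+)y_+^2<d$, that is, $\nu(y_+)<0$. Finally, $\nu_y=-\alpha y<0$ on $[y_+,y_1]$, so $\nu_1<0$.
\end{proof}

We shall also use the elementary bounds
\begin{equation}\label{elem}
m\gamma^2>\frac74\quad(p>0),\qquad\qquad \frac{\gamma p}{m}\geq\frac12\quad(p\geq1).
\end{equation}
They follow from the identities $4m(p+2)^2-7q^2=4p(p-1)^2+9$ and $2p(p+2)-qm=p-1$.

\subsection{Absence of folds for $K\geq N/2$}

\begin{lemma}\label{nofold}
If $N/2\leq K\leq N-1$, then $\partial_\rho F_K<0$ at every zero of $F_K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{long} we may assume $\ell<\ell_0$. Since $s_1\leq s_2$ at every level, we have $y_1-\hat y\geq\hat y-y_2$. Hence
\[
N\hat y\leq Ky_1+(N-K)y_2=\frac h2,
\]
and so $\hat y\leq h/4$. By \eqref{apex}, $\hat\rho<\rho_*+h^2/24$. Since $h^2>1-\hat\rho$, $1-\rho_*=p/m$ and $\rho_*-\rho<h^2$, this gives
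\[
\frac pm<\frac{25}{24}h^2,\qquad G<\frac{25}{24}h^2 .
\]
Using \eqref{elem} and $\gamma>1/2$, we find
\[
\Lambda^2<\frac{10}{\gamma^2}\Bigl(\frac p{m^2}+\frac{ph^2}{24m}\Bigr)
<\frac{5h^2}{12}\Bigl(\frac{24}{m\gamma^2}+\frac1{\gamma^2}\Bigr)
<\frac{155}{21}h^2<\Bigl(\frac{11h}4\Bigr)^2 .
\]
By Lemma~\ref{right}, $s_1(1+s_1/\Lambda)\leq\sqrt{2\hat bG}<\frac53h$. This forces $s_1<\frac54h$, because $\frac54(1+\frac5{11})>\frac53$. Thus $\Lambda+s_1<4h$.

Lemma~\ref{right} and \eqref{sint} also give $s_2\geq s_1(1+s_1/\Lambda)$. Therefore
\[
\frac1{s_1}-\frac1{s_2}\geq\frac1{\Lambda+s_1}>\frac1{4h}.
\]
Since $K\geq N-K\geq1$, the first formula in \eqref{dF} shows that $\partial_\rho F_K<0$.
\end{proof}

\subsection{Direction of folds for $K<N/2$}

\begin{lemma}\label{fold}
Let $1\leq K<N/2$. At every point where $F_K=\partial_\rho F_K=0$, we have $\partial_\rho^2F_K>0$ and $\partial_\ell F_K<0$.
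\end{lemma}

\begin{proof}
By Lemma~\ref{long} we have $\ell<\ell_0$, and \eqref{dF} gives
\begin{equation}\label{foldeq}
\frac{N-K}{s_2}=\frac K{s_1}-\frac1{4h}.
\end{equation}
We first note that
\begin{equation}\label{hbound}
\frac pm<\frac76h^2 .
\end{equation}
Indeed, $h^2=p/m-\delta$, so this is clear if $\delta\leq0$. If $\delta>0$, then $y_2>0$, and $F_K=0$ gives $y_1\leq h/2$. Since $r_1<0$, we get $\delta<\beta_1y_1^2<h^2/6$, and \eqref{hbound} follows.

\emph{The sign of $\partial_\rho^2F_K$.} We have $b_2>0$. If $b_1\leq0$, the claim follows at once from \eqref{dF}. Let $b_1>0$. The second alternative in Lemma~\ref{left} is excluded by Lemma~\ref{long}, so $2Gb_2\geq s_2^2$. With Lemma~\ref{right} and \eqref{foldeq}, we obtain
\begin{align*}
2G\,\partial_\rho^2F_K&\geq-\frac K{s_1}\,\frac{\Lambda}{\Lambda+s_1}+\frac{N-K}{s_2}+\frac G{4h^3}\\
&=\frac K{\Lambda+s_1}-\frac1{4h}\Bigl(1-\frac G{h^2}\Bigr).
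\end{align*}
This is positive if $G\geq h^2$. It remains to prove that
\begin{equation}\label{goal}
(\Lambda+s_1)\Bigl(1-\frac G{h^2}\Bigr)<4h\qquad\text{when }G<h^2 .
\end{equation}
In this case $\rho_*<\hat\rho<1$ and $1-G/h^2=(1-\hat\rho)/h^2$.

On $[0,1]$, the function $\sqrt t\,(1-t)$ attains its maximum $2/\sqrt{27}$ at $t=1/3$ and decreases afterwards. If $p\leq2$, then $\hat\rho>1/m\geq1/3$, and \eqref{elem} gives
\[
\frac{\sqrt{10}}{\gamma}\sqrt{\hat\rho}\,(1-\hat\rho)\leq\sqrt{\frac{10}{m\gamma^2}}\;\frac pm<\sqrt{\frac{40}7}\;\frac pm<\frac52\,\frac pm .
\]
If $p\geq2$, then \eqref{elem} gives
\[
\frac{\sqrt{10}}{\gamma}\sqrt{\hat\rho}\,(1-\hat\rho)\leq\frac{2\sqrt{10}}{\gamma\sqrt{27}}\leq\sqrt{\frac{160}{27}}\;\frac pm<\frac52\,\frac pm .
\]
In both cases $\Lambda(1-\hat\rho)<\frac52(p/m)^{3/2}$. By \eqref{hbound},
\[
\Lambda\Bigl(1-\frac G{h^2}\Bigr)<\frac52\Bigl(\frac76\Bigr)^{3/2}h<3.2\,h .
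\]
By \eqref{sint}, $s_1\leq\sqrt{8G/3}$, and so
\[
s_1\Bigl(1-\frac G{h^2}\Bigr)\leq\sqrt{\frac83}\,\frac2{\sqrt{27}}\,h<0.7\,h .
\]
Adding the last two inequalities gives \eqref{goal}.

\emph{The sign of $\partial_\ell F_K$.} Suppose first that $\delta\leq0$. Then $f(c)>0>w$ for the solution $y_1$, and $f(c)\leq0<w$ for the solution $y_2$. By \eqref{dy}, $\partial_\ell y_1<0$ and $\partial_\ell y_2\leq0$, so $\partial_\ell F_K<0$.

Suppose now that $\delta>0$, so that $0<y_2<y_1\leq h/2$. On $[y_2,y_1]$ we have $R''\geq-b_0>-2$, and $R(y_1)=R(y_2)$. Taylor's formula at $y_2$ gives $s_2<y_1-y_2$. By \eqref{foldeq},
\[
\frac{(N-K)y_2}{s_2}-\frac{Ky_1}{s_1}<-(N-K)\frac{y_1-y_2}{s_2}<-\frac N2 .
\]
Since $m\delta-p\rho=-h^2$, formula \eqref{dy} yields
\[
\partial_\ell F_K<N\Bigl(\frac{h^2}4+m\delta-p\rho\Bigr)=-\frac34Nh^2<0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

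We have seen after Lemma~\ref{two} that every single-lobe state is symmetric or $K$-split. Fix $1\leq K\leq N-1$, and let $Z_K$ be the zero set of $F_K$ in the $(\rho,\ell)$-plane.

By Lemmas~\ref{nofold} and \ref{fold}, $Z_K$ is a smooth embedded curve. The critical points of $\ell$ on $Z_K$ are the points where $\partial_\rho F_K=0$. There are none if $K\geq N/2$. If $K<N/2$, then at each of them
\[
\frac{d^2\ell}{d\rho^2}=-\frac{\partial_\rho^2F_K}{\partial_\ell F_K}>0 .
\]
Hence $\ell$ has no local maximum on $Z_K$. Every component of $Z_K$ is therefore an open arc on which $\ell$ has at most one critical point. In particular, $\ell$ has a limit at each of the two ends of such an arc.

\emph{The possible ends.} The limit cannot be $0$. Indeed, $\hat y<y_1<N$ on $Z_K$ for $\ell<\ell_0$ by Lemma~\ref{compact}, whereas $\hat y\to\infty$ as $\ell\to0$. By Lemma~\ref{long}, at most one end of $Z_K$ has the limit $\infty$.

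Suppose that the limit is finite. By Lemma~\ref{compact}, the states along this end accumulate at single-lobe states. Such a limit state is not $K$-split, since $Z_K$ is embedded. So the two loop solutions merge in the limit. This forces $r=0$ there, because for $r\neq0$ a loop solution is locally determined by $(\rho,\ell)$. Thus the end converges to the symmetric state at $\ell_*$.

\emph{The neighbourhood of the bifurcation point.} By the Morse lemma with a parameter, there is a smooth function $Y(t,\ell)$ near $(0,\ell_*)$ such that
\[
R(Y(t,\ell),\ell)=\hat\rho-t^2,\qquad Y(0,\ell)=\hat y,\qquad Y_t>0 .
\]
The $K$-split states near the bifurcation point are the zeros with $t>0$ of the smooth function
\[
\tilde F(t,\ell)=KY(t,\ell)+(N-K)Y(-t,\ell)-\tfrac12\sqrt{1-\hat\rho+t^2}.
\]
The value $\tilde F(0,\ell)$ equals $\hat H(\ell)$ times a smooth positive factor. By \eqref{transv},
\[
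\tilde F(0,\ell_*)=0,\qquad \tilde F_\ell(0,\ell_*)<0,\qquad \tilde F_t(0,\ell_*)=(2K-N)Y_t(0,\ell_*).
\]
So the zeros form one smooth curve $\ell=\ell(t)$, with $\ell(0)=\ell_*$, and $\ell'(0)<0$ if $K<N/2$. In particular, exactly one end of $Z_K$ converges to the bifurcation point.

\emph{The global picture.} The set $Z_K$ is nonempty and has at most two ends in total. It is therefore a single arc, which joins the bifurcation point to $\ell=\infty$.

If $K\geq N/2$, then $\ell$ increases strictly along this arc from $\ell_*$ to $\infty$, and $\partial_\rho F_K<0$ on it. If $K<N/2$, then $\ell$ decreases at first. It therefore has exactly one critical point, a nondegenerate minimum $\ell_K<\ell_*$, after which it increases to $\infty$. The derivative $\partial_\rho F_K$ vanishes only at this fold, and it changes sign there because $\partial_\rho^2F_K\neq0$. By Lemma~\ref{long}, it is negative on the part of the arc that reaches $\ell=\infty$. So it is positive between the bifurcation point and the fold.

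This gives the number of states in (a) and (b), with $\omega_K=-(\ell_K/\pi)^2$. The indices follow from Lemma~\ref{index}, in which $k=K$ and $D=\partial_\rho F_K$.

\emph{The order of the folds.} Let $K+1<N/2$. At the fold of $Z_{K+1}$ we have $F_K=F_{K+1}-(y_1-y_2)<0$. On the other hand, $F_K(\rho,\ell_{K+1})\to+\infty$ as $\rho\to0$. So $F_K(\cdot,\ell_{K+1})$ changes sign. For $\ell\leq\ell_K$ the function $F_K(\cdot,\ell)$ does not change sign, since it has no zeros or a single zero that is a local minimum. Hence $\ell_K<\ell_{K+1}$, which means $\omega_K>\omega_{K+1}$. \qed

\appendix

\section{Local minimizers of the energy}\label{app}

Here we prove Corollary~\ref{cor}. At a local minimizer under one constraint we have $n(\mathcal L)\leq1$. The first statement therefore follows from Theorems~\ref{thm-sym} and \ref{thm-main}.

For the second statement we use the criterion of Grillakis, Shatah and Strauss \cite{GSS} in the following form. Suppose that $\omega\mapsto\Phi$ is a smooth family of positive solutions with indices $(1,0)$, and that $\mu(\omega)=Q(\Phi)$ satisfies $\mu'(\omega)<0$. Then $\Phi$ is a strict local minimizer of $E$ at fixed $Q$, up to a phase factor. By Theorem~\ref{thm-sym}, we only have to check the sign of $\mu'$ for the symmetric state with $\ell<\ell_*$.

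By scaling,
\[
\mu=\epsilon^{2/p-1}M(\ell),\qquad E(\Phi)-\omega Q(\Phi)=\epsilon^{2/p+1}\sigma(\ell),
\]
where $M=\int u^2$ and $\sigma=\int(u'^2+u^2-u^{2m})$ are integrals over the scaled graph. The derivative of $E(\Phi)-\omega Q(\Phi)$ in $\omega$ is $-\mu$. Hence $2M=(1+2/p)\sigma+\ell\sigma'$, and
\[
2M'=\Bigl(2+\frac2p\Bigr)\sigma'+\ell\sigma''.
\]
Differentiating $\sigma$ and using the equation, the vertex conditions and $y=h/(2N)$, we obtain
\[
\sigma'(\ell)=2N\bigl(u_1^2-u_1^{2m}-u_1'^2\bigr)\big|_{z=\ell}=2N\Bigl(1-\frac1{4N^2}\Bigr)\rho^{1/p}(1-\rho)>0 .
\]

For $\ell<\ell_*$ the loop solution has $y>0$ and $r>0$, so $\rho>\rho_*$ by Lemma~\ref{basic}(b). The state is a zero of $Ny_2-h/2$. The derivative of this function in $\rho$ is $D>0$. By \eqref{dy}, its derivative in $\ell$ is $Nf(c)/(Uw)>0$. Thus $\rho$ decreases as $\ell$ increases.

Since $\rho^{1/p}(1-\rho)$ is decreasing on $(\rho_*,1)$, we get $\sigma''>0$, and hence $M'>0$. For $p\leq2$ the factor $\epsilon^{2/p-1}$ is nondecreasing in $\epsilon$. So $\mu'(\omega)<0$ on $(\omega_*,0)$, as required. \qed

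\end{document}
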